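\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\title{Expanding solutions of the planar network flow \\
by finite-dimensional minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\del}{\partial}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{main}{Main Theorem}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Mazzeo and S\'aez on
self-similar expanding solutions of the network flow issuing from a finite union
of half-lines. The Steiner tree with prescribed boundary at infinity is found in
one step, by minimizing a proper function of finitely many points in the plane.
Neither geometric measure theory nor an exhaustion by compact Steiner problems
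is needed.
\end{abstract}

\section{Introduction}
The curvature flow of planar networks is most naturally posed for networks with
only triple junctions; see \cite{MNT}, \cite{MNPS}. Junctions can collide,
however, and to restart the flow one needs a model for the way a vertex of
higher valence comes apart. Self-similar expanding solutions provide this model,
and the short-time existence theorems in \cite{INS} and \cite{LMPS} both depend
on them.

\begin{definition}
A regular network is a finite union of properly embedded $C^2$ curves in
$\RR^2$, called edges, each a copy of a compact interval, a closed half-line or
a line. Edges meet only at their endpoints, and every endpoint is shared by
exactly three edges, which form angles of $2\pi/3$ there.
\end{definition}

A {\it self-similar solution} is a family $N_t=\sqrt{2t}\,N$, $t>0$, of regular
networks whose normal velocity equals their curvature. These are precisely the
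solutions whose world-sheet $\bigcup_{t>0}N_t\times\{t\}$ is invariant under the
dilations $D_\lambda(x,t)=(\lambda x,\lambda^2t)$. The solution has initial
condition $C_0$, a union of half-lines from the origin, if $N_t\to C_0$ as
$t\searrow0$, locally in Hausdorff distance and with multiplicity one.

Schn\"urer and Schulze \cite{SS} constructed such a solution for three
half-lines, and Mazzeo and S\'aez \cite{MS} treated the general case. To state
the result of \cite{MS}, identify $\RR^2$ with the interior of the closed unit
disc $B$ by $x\mapsto x/\sqrt{1+|x|^2}$, and set
\[
g=e^{|x|^2}|dx|^2 .
\]
A network has {\it boundary} $\{p_1,\ldots,p_k\}\subset\del B$ if it has $k$
ends, one converging to each $p_i$. It is {\it geodesic} if its edges are
geodesics for $g$. A {\it Steiner tree} is a connected regular geodesic network
without loops. We call it {\it minimizing} if, whenever its ends are cut off at
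points $q_1,\ldots,q_k$, what remains has the least $g$-length among connected
finite graphs in the plane containing these points.

\begin{main}
Let $C_0$ be the union of $k\geq2$ distinct half-lines from the origin, with
directions $p_1,\ldots,p_k\in\del B$.
\begin{itemize}
\item[i)] The map $\{N_t\}\mapsto N_{1/2}$ is a bijection from the self-similar
solutions with initial condition $C_0$ onto the possibly disconnected regular
geodesic networks with boundary $\{p_1,\ldots,p_k\}$. The solutions which are
connected for all $t>0$ correspond to the connected networks.
\item[ii)] At least one of these networks is a Steiner tree, and it can be taken
to be minimizing. For a nonempty open set of configurations $(p_1,\ldots,p_k)$
there are at least $k/3$ Steiner trees.
\item[iii)] Each of these solutions lifts to a smooth family of networks on the
parabolic blowup of $\RR^2\times[0,\infty)$ at $x=0$, $t=0$.
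\end{itemize}
\end{main}

Two comments on the formulation are in order. The statement in \cite{MS} imposes
connectedness on only one side of the bijection. Since $N_t$ is a dilate of
$N_{1/2}$, it must be imposed on both sides or, as in the restatement in
\cite{LMPS}, on neither; part i) covers both versions. Also, \cite{MS} asserts
without quantification that there are often very many trees. The second sentence
of ii) is a precise form of this.

The substance of the theorem is the existence of a tree. The proof in \cite{MS},
the only one known to us for general $k$, minimizes size among flat chains mod
$k$ in a ball of radius $R$. It uses the compactness theorem for flat chains and
the structure theorem of Allard and Almgren. It then lets $R\to\infty$, with a
convex hull argument to keep vertices from escaping, and connectedness must be
recovered after each of the two limits. Here we place the terminals at infinity
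from the start, and measure each unbounded edge by a Busemann function. The
total length is then a function of at most $k-2$ points of the plane, and a walk
around the tree shows that it is proper (Lemma~\ref{le:proper}). A single
shortcut argument shows that a minimizer is embedded and regular. From
Riemannian geometry we use only basic facts about geodesics, including the
Hopf--Rinow theorem and the first variation formula. The sign of the curvature
of $g$ plays no role.

Several of the ideas are borrowed. The interpretation of expanders as geodesics
appears in \cite{MS} and was found earlier by Ilmanen and White, cf.\
\cite{INS}. The blowup picture is also from \cite{MS}, and the decay of the ends
is known from \cite{SS} and \cite{INS}; we reprove these facts. Ilmanen, Neves
and Schulze \cite[\S4]{INS} used a renormalized $g$-length to prove
{\it uniqueness} of expanders in a topological class. For $k=3$, the gradient of
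our function is, up to a nonvanishing factor, the vector field whose zero is
found by degree theory in \cite{SS}. That proof already exploits the fact that a
distant point is close in angle to at most one half-line. Busemann functions and
their rays come from \cite{Bu}, and Lemma~\ref{le:bus}~i) is a form of the
visibility property of \cite{EO}. Finally, the reduction to finitely many trees,
the shortcut, and the device of walking around a tree are classical in the
Euclidean Steiner problem \cite{GP}.

Parts i), ii) and iii) are proved in \S2, \S3 and \S4, respectively.

\section{Self-similar solutions and geodesics}
Let $\kappa$ and $\nu$ be the Euclidean curvature and unit normal of an edge of
$N$, and let $(r,\theta)$ be polar coordinates. At the point $\sqrt{2t}\,x$, the
network $\sqrt{2t}\,N$ has normal velocity $x\cdot\nu/\sqrt{2t}$ and curvature
$\kappa/\sqrt{2t}$. So it moves by curvature if and only if
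\begin{equation}
\kappa=x\cdot\nu \qquad \mbox{on } N.
\label{eq:exp}
\end{equation}
The first variation of the $g$-length $\int e^{r^2/2}\,ds$ in a compactly
supported direction $f\nu$ is $\int(x\cdot\nu-\kappa)fe^{r^2/2}\,ds$. Hence the
solutions of (\ref{eq:exp}) are exactly the geodesics of $g$. We need two facts
about them.

\begin{lemma}\label{le:geo}
\begin{itemize}
\item[i)] Along a geodesic arc contained in $\{r\geq R\}$, $R>0$, the angle
$\theta$ varies by at most $\pi/(1+R^2)$.
\item[ii)] A geodesic ray on which $r\to\infty$ is eventually a graph
$\theta=\theta_\infty+h(r)$, where $\theta_\infty$ is constant and $h$, together
with all its derivatives, decays faster than any power of $r$.
\end{itemize}
\end{lemma}
\begin{proof}
Lines through the origin solve (\ref{eq:exp}), and both claims are clear for
them. By uniqueness, any other geodesic avoids the origin and is nowhere radial.
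Parametrize it by Euclidean arclength, so that the angle $\psi$ from $\del_r$ to
its tangent lies in $(0,\pi)$. Then
\[
r'=\cos\psi,\qquad r\theta'=\sin\psi>0,\qquad \kappa=\theta'+\psi',\qquad
x\cdot\nu=-r^2\theta',
\]
and (\ref{eq:exp}) becomes
\[
\psi'=-(1+r^2)\,\theta'.
\]
Since $\psi$ varies by at most $\pi$, this proves i). It also shows that
$re^{r^2/2}\sin\psi$ is a constant $a$, which is Clairaut's relation. If
$r\to\infty$, then $\sin\psi\to0$. Thus $r'$ is eventually nonzero, and
\[
\frac{d\theta}{dr}=\frac{\tan\psi}{r}=\pm\frac{a}{r\sqrt{r^2e^{r^2}-a^2}} .
\]
The right side and all its derivatives decay faster than any power of $r$, which
gives ii).
\end{proof}

Part i) of the theorem follows. Indeed, by (\ref{eq:exp}) the self-similar
solutions are exactly the families $\sqrt{2t}\,N$ with $N$ a regular geodesic
network. Such an $N$ consists of a compact set and finitely many ends
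$\theta=\theta_\infty+h(r)$. As $t\searrow0$, the dilated compact set shrinks to
the origin. Each dilated end $\theta=\theta_\infty+h(r/\sqrt{2t})$ converges to
the half-line $\theta=\theta_\infty$, smoothly away from the origin. So the
initial condition is $C_0$ precisely when $N$ has boundary $\{p_1,\ldots,p_k\}$.
Finally, dilations preserve connectedness.

\section{Steiner trees with boundary at infinity}
Let $d$ be the distance function of $g$, and put $\rho(x)=d(0,x)$. Since $g$
dominates the Euclidean metric, it is complete, and any two points are joined by
a minimizing geodesic, which we call a segment. Half-lines from the origin are
minimizing, because every curve has length at least $\int e^{r^2/2}|dr|$. Define
the Busemann functions
\[
b_i(x)=\lim_{n\to\infty}\big(d(x,np_i)-\rho(np_i)\big),\qquad i=1,\ldots,k,
\]
where $np_i\in\RR^2$ is a multiple of the unit vector $p_i$. By the triangle
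inequality, the expression in parentheses is nonincreasing in $n$, bounded below
by $-\rho(x)$, and $1$-Lipschitz for $d$. So the limit exists locally uniformly,
$b_i$ is $1$-Lipschitz, and $b_i(0)=0$. Let $S_i(\delta)$ be the sector of
nonzero points making an angle less than $\delta$ with $p_i$.

\begin{lemma}\label{le:bus}
\begin{itemize}
\item[i)] For each $\delta>0$ there is a constant $c>0$, depending only on
$\delta$, such that $b_i\geq\rho-c$ outside $S_i(\delta)$.
\item[ii)] From each $x\in\RR^2$ there issues a geodesic ray $\sigma$, of unit
speed for $g$, with $b_i(\sigma(s))=b_i(x)-s$. Any such ray is minimizing and
converges to $p_i$.
\item[iii)] There is a minimizing geodesic line with boundary $\{p_1,p_2\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $R=\sqrt{\pi/\delta}$. If $x\notin S_i(\delta)$, then by
Lemma~\ref{le:geo}~i) a segment from $x$ to $np_i$ contains a point $z$ with
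$|z|<R$. Therefore
\[
d(x,np_i)=d(x,z)+d(z,np_i)\geq\rho(x)+\rho(np_i)-2\rho(z),
\]
and i) holds with $c=2\int_0^Re^{r^2/2}\,dr$.

Next, take any sequence $x_n\to x$ and unit speed segments $\sigma_n$ from $x_n$
to $np_i$. Along a subsequence their initial vectors converge, so the $\sigma_n$
converge to a geodesic ray $\sigma$. The identity in ii) is the limit of
$d(\sigma_n(s),np_i)=d(x_n,np_i)-s$. Any ray satisfying it is minimizing, since
$b_i$ is $1$-Lipschitz. It also has $b_i\to-\infty$, so by i) it eventually
stays in each $S_i(\delta)$. This proves ii).

By Lemma~\ref{le:geo}~i) again, segments from $np_1$ to $np_2$ contain points
$x_n$ in a fixed ball. Pass to a subsequence on which the $x_n$ converge, and
apply the preceding argument to both halves of these segments. This proves iii).
\end{proof}

This settles the case $k=2$, so from now on $k\geq3$. Fix $\delta$ so that the
sectors $S_i(2\delta)$ are disjoint, and let $c=c(\delta)$. At every point $x$
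we then have
\begin{equation}
b_i(x)\geq-\rho(x)\ \mbox{ for all } i,\qquad
b_i(x)\geq\rho(x)-c\ \mbox{ for all but at most one } i.
\label{eq:key}
\end{equation}

A {\it competitor} is a finite connected abstract graph $G$, possibly with
multiple edges, which has $p_1,\ldots,p_k$ as vertices of valence one. Each of
its other vertices, called interior, is assigned a position in $\RR^2$. These
positions need not be distinct. Define
\[
L(G)=\sum_{\mbox{\scriptsize edges }vw}d(v,w)
+\sum_{\mbox{\scriptsize edges }vp_i}b_i(v),
\]
where $v$ and $w$ denote interior vertices. A {\it drawing} of $G$ represents
each edge $vw$ by a segment and each edge $vp_i$ by a ray as in
Lemma~\ref{le:bus}~ii). Subdividing an edge at a point of its drawing does not
change $L$.

Call a competitor {\it reduced} if it is a tree whose interior vertices all have
valence at least three. Any competitor can be made reduced without increasing
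$L$. First delete edges lying on cycles, one at a time. Then prune interior
vertices of valence one. Finally, merge the two edges at each vertex of valence
two, using the triangle inequality or $b_i(v)\leq d(v,w)+b_i(w)$. A reduced
competitor has at most $k-2$ interior vertices. Hence there are only finitely
many possibilities for its {\it type}, by which we mean the abstract tree with
its leaves labelled $1,\ldots,k$.

\begin{lemma}\label{le:proper}
If $v$ is an interior vertex of a reduced competitor $G$, then
$\rho(v)\leq L(G)+kc$.
\end{lemma}
\begin{proof}
Embed the abstract tree in a disc in any way, with just its leaves on the
boundary circle. It cuts the disc into $k$ regions, each bordered by a path in
$G$ joining two different leaves. Every edge lies on exactly two of these paths.
So their lengths, computed as in the definition of $L$, add up to $2L(G)$.

Since the $b_i$ are $1$-Lipschitz, a path from $p_i$ to $p_j$ through an
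interior vertex $w$ has length at least $b_i(w)+b_j(w)$. By (\ref{eq:key}), this
is at least $-c$. Now at least three of the paths pass through $v$, while each
leaf lies on only two. So one of the paths through $v$ avoids the leaf, if any,
which is exceptional for $v$ in (\ref{eq:key}). That path has length at least
$2\rho(v)-2c$. Summing over the paths,
\[
2L(G)\geq2\rho(v)-2c-(k-1)c\geq2\rho(v)-2kc. \qedhere
\]
\end{proof}

\begin{proposition}\label{pr:tree}
Some reduced competitor minimizes $L$ among all competitors. Every drawing of a
reduced minimizer is an embedding, and its image is a minimizing Steiner tree
with boundary $\{p_1,\ldots,p_k\}$.
\end{proposition}
\begin{proof}
For each type, $L$ is a continuous function of the positions of the interior
vertices. Its sublevel sets are compact by Lemma~\ref{le:proper}, so it attains
a minimum. The least of these finitely many minima is the infimum over all
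competitors.

Consider a drawing of a reduced minimizer. Contract each edge whose endpoints
have the same position; the result $G$ is still a reduced minimizer. Fix any
point $z$ of the drawing. Subdivide at $z$ every edge passing through it, and
identify all vertices located at $z$. This produces a competitor with the same
value of $L$.

Take two of its edges at $z$, with $g$-unit outgoing tangents $e_1,e_2$, and
subdivide them at points $y_1,y_2$ close to $z$. Replace $zy_1$ and $zy_2$ by
three edges $zw$, $wy_1$, $wy_2$, where $w$ is a new vertex at $\exp_z(\e e)$
and $e$ is any unit vector. Since $d(\cdot,y_j)$ has gradient $-e_j$ at $z$,
this changes $L$ by
\[
\e\,\big(1-g(e,e_1+e_2)\big)+o(\e)\qquad\mbox{as }\e\searrow0.
\]
Minimality forces $|e_1+e_2|_g\leq1$. In other words, any two edges at $z$ make
an angle of at least $2\pi/3$; as $g$ is conformal, this is also their Euclidean
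angle. So at most three edges leave $z$, and if there are three, the angles all
equal $2\pi/3$.

Each vertex of $G$ located at $z$ accounts for at least three of these edges,
and each edge of $G$ passing through $z$ accounts for two. Hence $z$ lies either
on a single edge and at no vertex, or at a single trivalent vertex and on no
further edge. In particular nothing was contracted, since a contraction creates
a vertex of valence at least four. The drawing is therefore an embedding onto a
Steiner tree, which has the required boundary by Lemma~\ref{le:bus}~ii).

Finally, cut off the ends at points $q_i$. What remains has length
$L(G)-\sum b_i(q_i)$. A shorter connected graph containing the $q_i$, together
with edges $q_ip_i$, would give a competitor with smaller $L$. So the tree is
minimizing.
\end{proof}

The existence proof is now complete. The remaining assertion of part ii) comes
from symmetry.

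\begin{proposition}
If $p_1,\ldots,p_k$ are equally spaced, or sufficiently close to being so, then
they bound Steiner trees of at least $k/3$ different types.
\end{proposition}
\begin{proof}
Suppose first that the points are equally spaced, so that the $k$ rotations
preserving them take minimizers to minimizers. Choose a reduced minimizer. Its
graph-theoretic centre is a vertex or the midpoint of an edge, and removing it
splits the leaves into two or three blocks. These blocks depend only on the
type, and each consists of consecutive points because the drawing is embedded. A
rotation which preserves the type permutes the blocks, and only the identity
maps a block to itself. So at most three rotations preserve the type, and at
least $k/3$ types contain minimizers.

Fix one of these types, and a sequence of configurations tending to the equally
spaced one. It suffices to find Steiner trees of this type along a subsequence.
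The Busemann functions of these configurations differ from the $b_i$ by
rotations tending to the identity, so they converge locally uniformly, and we
may use the same $\delta$ and $c$ throughout. For the $n$th configuration, let
$G_n$ minimize $L$ within the given type. Placing all interior vertices at the
origin shows that $L(G_n)\leq0$, so the vertices of $G_n$ stay bounded by
Lemma~\ref{le:proper}.

Along a subsequence, drawings of the $G_n$ thus converge edge by edge, locally
in $C^1$, to a drawing of a minimizer. The limit is embedded and regular by
Proposition~\ref{pr:tree}. So for large $n$ no edge of $G_n$ is a point, and the
drawing is embedded in any given ball. Outside a fixed large ball it consists of
$k$ rays, and these lie in disjoint sectors by Lemma~\ref{le:bus}~i), because
each Busemann function is uniformly bounded above on its ray. Thus the whole
drawing is embedded. Moving one vertex at a time, the first variation shows that
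the three unit tangents at each vertex sum to zero. The drawing is therefore a
Steiner tree.
\end{proof}

\section{Regularity at $t=0$}
The paraboloid $\{|x|^2+2t=1,\ t\geq0\}$ is a graph over $B$, and it meets each
orbit of the dilations $D_\lambda$, other than the origin, once and
transversally. The parabolic blowup is therefore the manifold with corners
$X=[0,\infty)\times B$, with blowdown map
\[
(\lambda,\omega)\longmapsto D_\lambda\big(\omega,\tfrac12(1-|\omega|^2)\big).
\]
The face $F=\{0\}\times B$ replaces the origin, and the face
$T=[0,\infty)\times\del B$ is the lift of $\{t=0\}$. The orbit through $(x,1/2)$
is given by $\omega=x/\sqrt{1+|x|^2}$, which is the identification of $\RR^2$
with the interior of $B$ used all along. Part iii) of the theorem now takes the
following precise form.

\begin{proposition}
Let $\sqrt{2t}\,N$ be a self-similar solution with initial condition $C_0$, and
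let $\overline N$ be the closure of $N$ in $B$. The closure in $X$ of the lifted
world-sheet is $[0,\infty)\times\overline N$. This is a finite union of smooth
surfaces with corners, which meet in threes along the dilation orbits of the
vertices of $N$. It meets $F$ transversally in $\overline N$, and $T$
transversally in the lift of $C_0$.
\end{proposition}
\begin{proof}
The product structure is just the invariance under dilations. All the other
claims follow once each end of $N$ is shown to extend to a smooth arc in $B$,
transverse to $\del B$. By Lemma~\ref{le:geo}~ii), an end is a graph
$\theta=\theta_\infty+h(r)$. In terms of the radial coordinate
$u=r/\sqrt{1+r^2}$ on $B$,
\[
\frac{d}{du}=(1+r^2)^{3/2}\frac{d}{dr},
\]
so $h$ and all its $u$-derivatives tend to zero as $u\nearrow1$. Thus $\theta$
is a smooth function of $u$ up to $u=1$, as required.
\end{proof}

Since $h$ vanishes to infinite order at $\del B$, the same conclusion holds if
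one takes $\sqrt t$ rather than $t$ as the smooth time coordinate.

\end{document}
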